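\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\partial}
\newcommand{\D}{\mathcal{D}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[All regular solutions of a Neumann problem]{All regular solutions of a Neumann boundary value problem for the stationary axisymmetric Einstein equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lenells and Pei studied the vacuum Einstein equations outside a disk of radius $\rho_0$ and angular velocity $\Omega$, with a Neumann condition on the co-rotating Ernst potential. For $2\Omega\rho_0<1$ they expressed the solution in theta functions, assuming that it exists and has no ergospheres or solitons. We remove these assumptions and find all regular solutions for all values of the parameters. There are exactly two if $2\Omega\rho_0<1$, one if $2\Omega\rho_0=1$, and none if $2\Omega\rho_0>1$. They form a single family, given explicitly by elliptic integrals, which joins Minkowski space to the extreme Kerr metric. Reflecting these solutions through the disk, we obtain an existence proof and closed formulas for the symmetric rotating Ellis wormholes, previously known only numerically and perturbatively.
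\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Few rotating bodies in general relativity have a gravitational field that is known exactly. The best known example is the rigidly rotating disk of dust. Bardeen and Wagoner \cite{BW} computed its field numerically, and Neugebauer and Meinel \cite{NM,MAKNP} found it in closed form by solving a Dirichlet boundary value problem (BVP) for the Ernst equation \cite{E}. Lenells and Fokas \cite{LF} later observed that this BVP is linearizable in the sense of the unified transform, and that the BVP with a Neumann condition on the disk is linearizable too.

The Neumann problem was taken up by Lenells and Pei \cite{LP}. For a disk of radius $\rho_0$ and angular velocity $\Omega$ with $2\Omega\rho_0<1$, they expressed the metric in genus one theta functions. Their derivation starts from an equatorially symmetric solution which is assumed to have no ergospheres and no solitons, and the Neumann condition along the disk is then checked numerically. Three questions remain. Does the formula always give a regular solution? Are there other solutions? What happens when $2\Omega\rho_0\ge1$?

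In this paper we answer all three. We prove that the regular solutions correspond bijectively to the roots $\theta\in(0,\pi)$ of
\[
\sin\theta=2\Omega\rho_0,
\]
and we give the full metric for each root. The solution of \cite{LP} belongs to the root $\theta<\pi/2$. The root $\theta>\pi/2$ gives a second solution, which has an ergoregion and tends to the extreme Kerr metric as $\theta\to\pi$. Equatorial symmetry and the absence of closed timelike curves are conclusions rather than hypotheses.

The result also settles a problem from another part of the literature. A solution of the Neumann problem can be reflected through the disk, and the doubled spacetime is a wormhole. Kleihaus and Kunz \cite{KK} (see also \cite{CKK}) constructed numerically a family of rotating generalizations of the Ellis wormhole and saw it approach the extreme Kerr metric. Volkov reduced their problem to the vacuum Ernst equation and studied it perturbatively \cite{V21} and numerically \cite{V26}. Shirokov and Nachevsky \cite{SN} found numerically that a given angular velocity is attained by a slower and a faster wormhole. Both \cite{V26} and \cite{SN} record that no closed form is known, although the five-dimensional analogue has been solved \cite{N}. We prove that the symmetric wormholes exist at every rotation speed and give them explicitly. To our knowledge, their link with the Neumann problem has not been noticed before.

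Our approach is as follows. Meinel and Neugebauer \cite{MN} showed how a harmonic function generates a solution of the Ernst equation through Jacobi's inversion problem; related solutions go back to Korotkin \cite{K}, and their regularity is discussed in \cite{KR}. We write the genus one case in a real form in which no denominator vanishes off the axis. For $\theta<\pi/2$ the harmonic function is the one found in \cite{LP}, and we continue it to all $\theta<\pi$. The boundary conditions can then be verified directly. The only delicate point is the circle $\rho=1/(2\Omega)$ in the equatorial plane, where the Riemann surface of \cite{LP} degenerates. We treat it by showing that the second branch is obtained from the extreme Kerr metric by the flow of a polynomial vector field.

For uniqueness we use the harmonic map method of Mazur \cite{M} and Weinstein \cite{W}, applied on the doubled domain to the Ernst potential of the axial Killing field. It shows that a solution is determined by $\rho_0$ and its angular momentum. Since the explicit family attains every positive angular momentum, it contains every solution.

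\subsection{Organization of the paper}
Section \ref{prelsec} fixes the notation and formulates the BVP. The results are stated in Section \ref{mainsec} and compared with published numerical data in Section \ref{numsec}. The field equations are verified in Sections \ref{harmsec} and \ref{kappasec}, and the boundary conditions in Sections \ref{axissec} and \ref{bdrysec}. Uniqueness is proved in Section \ref{uniqsec}. Section \ref{wormsec} treats the rim of the disk and the wormholes.

\section{Preliminaries}\label{prelsec}

\subsection{The Ernst equation}
To allow for ergoregions, we write the metric in Weyl coordinates as
\begin{equation}\label{metric}
-V\,dt^2-2W\,dt\,d\varphi+X\,d\varphi^2+e^{2\nu}(d\rho^2+d\zeta^2),\qquad VX+W^2=\rho^2,
\end{equation}
and let $g=\left(\begin{smallmatrix}-V&-W\\-W&X\end{smallmatrix}\right)$. We put
\[
z=\rho+i\zeta,\quad r=|z|,\quad c=\zeta/r,\quad \p=\p_\rho-i\p_\zeta,\quad {*d\rho}=d\zeta,\quad {*d\zeta}=-d\rho .
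\]
The operators $\nabla$, $\dv$, $\Delta$ are those of $\R^3$ acting on axisymmetric functions.

We recall some standard facts; see \cite{MAKNP,W}. The vacuum equations are
\begin{subequations}
\begin{align}
d(\rho\, g^{-1}{*dg})&=0,\label{geq}\\
\p\nu&=\frac{1}{4\rho}\det(\p g).\label{nueq}
\end{align}
\end{subequations}
They are invariant under constant linear changes of $(t,\varphi)$ with determinant $\pm1$. Equation \eqref{geq} is the integrability condition for \eqref{nueq}, and also for the twist potentials $b$ and $Y$ defined by
\begin{equation}\label{twist}
db=\rho^{-1}{*(V\,dW-W\,dV)},\qquad dY=\rho^{-1}{*(W\,dX-X\,dW)}.
\end{equation}
The Ernst potential is $f=V+ib$. Where $V\neq0$, put $a=W/V$ and $\kappa=\nu+\frac12\log|V|$. Then \eqref{geq} and the definition of $b$ are equivalent to
\begin{equation}\label{ernst}
V\Delta f=\nabla f\cdot\nabla f,\qquad \p a=i\rho V^{-2}\p b,
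\end{equation}
and \eqref{nueq} becomes
\begin{equation}\label{kappaeq}
\p\kappa=\frac{\rho}{4V^2}\,\p f\,\p\bar f .
\end{equation}
Where $V>0$, the functions $e^{2U}=V$, $a$, $\kappa$ are those of \cite{LP}. Where $X\ne0$, put $\omega=W/X$. Then \eqref{geq} is equivalent to
\begin{equation}\label{Xeq}
\Delta\log|X|=-\rho^{-2}X^2|\nabla\omega|^2,\qquad \dv(\rho^{-2}X^2\nabla\omega)=0,
\end{equation}
and $X+iY$ also solves the Ernst equation. A solution of the Ernst equation with positive real part is a harmonic map into the hyperbolic plane.

In the frame rotating with angular velocity $\Omega$, the function $X$ is unchanged, while $V$ and $W$ are replaced by
\begin{equation}\label{corot}
V_\Omega=V+2\Omega W-\Omega^2X,\qquad W_\Omega=W-\Omega X .
\end{equation}
The co-rotating potential $f_\Omega=V_\Omega+ib_\Omega$ is formed from these as in \eqref{twist}.

\subsection{The boundary value problem}
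Let $\D$ be the half-plane $\rho>0$ with the segment $\{0<\rho\le\rho_0,\ \zeta=0\}$ removed. We call the point $z=\rho_0$ the rim.

\begin{definition}\label{def}
A \emph{regular solution} of the Neumann BVP with parameters $(\rho_0,\Omega)$ is a solution $g$ of \eqref{geq} in $\D$, with $\det g=-\rho^2$, such that:
\begin{itemize}
\item[(i)] $V$, $W/\rho^2$, $X/\rho^2$ are smooth functions on $\R^3$ outside the closed disk, and are smooth up to the open disk from each side;
\item[(ii)] $g$ has a finite limit at the rim;
\item[(iii)] $f\to1$ as $r\to\infty$, for a suitable choice of the constant in $b$;
\item[(iv)] $\p_\zeta f_\Omega(\rho,\pm0)=0$ for $0<\rho<\rho_0$.
\end{itemize}
\end{definition}

This is the BVP of \cite{LP}, with the regularity made explicit and the equatorial symmetry dropped. No sign is imposed on $V$ or $X$. The function $\nu$ is recovered from \eqref{nueq} and the condition $\nu\to0$ at infinity.

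If $(V,W,X,\nu)$ is a regular solution for $(\rho_0,\Omega)$ and $L>0$, then $(V,LW,L^2X,\nu)$, evaluated at $z/L$, is one for $(L\rho_0,\Omega/L)$. For $\Omega>0$ we may therefore choose units in which $2\Omega=1$.

\subsection{The elliptic integrals $F$ and $G$}
Define
\begin{gather}
q(\beta)=\sqrt{\cos^2\beta+\rho^2\sin^2\beta+\zeta^2\sin^2\beta\cos^2\beta},\\
F(\alpha)=\int_0^\alpha\frac{d\beta}{q(\beta)},\qquad G(\alpha)=\zeta\int_0^\alpha\frac{\cos^2\beta\,d\beta}{q(\beta)} .
\end{gather}
The substitution $x=\tan\beta$ shows that these are elliptic integrals. For $\rho>0$, $F$ is an increasing bijection of $\R$. For $\rho=0$ it maps $(-\pi/2,\pi/2)$ onto $\R$. By the implicit function theorem, $F^{-1}(\sigma)$ is real-analytic in $(\sigma,\rho^2,\zeta)$ for all $\rho\ge0$.

\subsection{The potentials $u$, $w$, and $\Lambda$}
For $\zeta>0$ let $\lambda(s)=\sqrt{\rho^2+(\zeta-i\sin s)^2}$, with $\re\lambda>0$. For $0\le\theta\le\pi$ define
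\begin{gather}
u=\frac1{\pi i}\int_{-\theta}^{\theta}\frac{s\,ds}{\lambda(s)},\qquad
w=\frac1{\pi i}\int_{-\theta}^{\theta}\frac{(i\sin s-\zeta)\,s\,ds}{\lambda(s)},\label{uw}\\
\Lambda=\frac{\rho^2}{2\pi^2}\int_{-\theta}^{\theta}\!\int_{-\theta}^{\theta}
\frac{s_1s_2(1-\sin s_1\sin s_2)\,ds_1\,ds_2}{\lambda_1\lambda_2(\lambda_1\lambda_2+P)},\label{Lambda}
\end{gather}
where $\lambda_j=\lambda(s_j)$, $k_j=i\sin s_j$, and $P=\rho^2+(\zeta-k_1)(\zeta-k_2)$. Note that
\begin{equation}\label{Pid}
\lambda_1^2\lambda_2^2-P^2=\rho^2(k_1-k_2)^2 .
\end{equation}
So $\lambda_1\lambda_2+P$ can vanish only if $\rho=0$ or $k_1=k_2$, and in those cases it equals $2\lambda_1\lambda_2\neq0$. Hence $u,w,\Lambda$ are analytic in $(\rho^2,\zeta)$ for $\zeta>0$. They are real because $\lambda(-s)=\overline{\lambda(s)}$, and
\begin{equation}\label{uwreal}
u=\frac2\pi\int_0^\theta s\,\im\frac1\lambda\,ds,\qquad w=\frac2\pi\int_0^\theta s\,\im\frac{i\sin s-\zeta}{\lambda}\,ds .
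\end{equation}
Since $\im\lambda^{-1}>0$ for $0<s<\pi$, the function $u$ increases strictly with $\theta$. We add a subscript $\theta$ when the dependence on $\theta$ matters.

\section{Main results}\label{mainsec}

\begin{theorem}[All solutions of the Neumann BVP]\label{th1}
Let $\rho_0>0$ and $\Omega>0$. The regular solutions of the Neumann BVP are in one-to-one correspondence with the numbers $\theta\in(0,\pi)$ satisfying
\begin{equation}\label{sin}
\sin\theta=2\Omega\rho_0 .
\end{equation}
Thus there are exactly two if $2\Omega\rho_0<1$, exactly one if $2\Omega\rho_0=1$, and none if $2\Omega\rho_0>1$.

Each solution is real-analytic and even in $\zeta$, and satisfies $X>0$ in $\D$. In units where $2\Omega=1$, it is given for $\zeta>0$ as follows. With $u,w,\Lambda$ as in \eqref{uw} and \eqref{Lambda}, put
\begin{equation}\label{alphaRn}
\alpha=F^{-1}(u),\qquad R=e^{-w-G(\alpha)},\qquad n=q(\alpha)-\zeta\sin\alpha\cos\alpha .
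\end{equation}
Then the Ernst potential and the metric functions are
\begin{equation}\label{sol}
\begin{gathered}
f=Re^{-i\alpha},\qquad V=R\cos\alpha,\qquad W=n-V,\\
X=2n-V-\frac{(1-\rho^2)\cos\alpha-2\zeta n\sin\alpha}{R},
\end{gathered}
\end{equation}
and
\begin{equation}\label{nusol}
e^{2\nu}=\frac1R\exp\bigg(\Lambda+\int_0^\alpha\big(u-F(\beta)\big)\,\frac{q(\beta)^2+\zeta^2\sin^2\beta\cos^2\beta}{q(\beta)}\,d\beta\bigg).
\end{equation}
In arbitrary units, the mass and the angular momentum are
\begin{equation}\label{MJ}
M=\frac{\sin\theta-\theta\cos\theta}{2\pi\Omega},\qquad J=\frac{M}{2\Omega}.
\end{equation}
\end{theorem}

\begin{remark}[No closed timelike curves]
Since $X>0$, the gradient of $t$ is timelike, so $t$ increases strictly along future-directed causal curves.
\end{remark}

\subsection{The axis, the ergoregion, and the rim}

\begin{theorem}[Properties of the solutions]\label{th2}
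In units where $2\Omega=1$, the solution with parameter $\theta$ has the following properties.
\begin{itemize}
\item[(a)] On the axis $\rho=0$, $\zeta>0$, we have $a=\kappa=0$ and
\begin{equation}\label{axis}
f=\frac{\mu-i\sinh\mu u}{\mu\cosh\mu u+\zeta\sinh\mu u},\qquad
\mu=\sqrt{1+\zeta^2},\qquad u=\frac2\pi\int_0^\theta\frac{s\sin s\,ds}{\zeta^2+\sin^2s}.
\end{equation}
\item[(b)] If $\theta\le\pi/2$, then $V>0$ in $\D$. If $\theta>\pi/2$, then the ergoregion $\{V<0\}\subset\D$ meets the equatorial plane exactly in the interval $\rho_0<\rho<1$.
\item[(c)] As $\theta\uparrow\pi$, the metric converges with all derivatives, locally uniformly in $\rho>0$, to the extreme Kerr metric of mass $1$.
\item[(d)] At the rim, $V\to\cos\theta$ and $X\to2(1-\cos\theta)$, while $e^{2\nu}|z-\rho_0|^{\theta^2/\pi^2}$ has a finite positive limit.
\end{itemize}
\end{theorem}

\begin{remark}[Comparison with the theta function solution]
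Let $\theta<\pi/2$. With $k=i\sin s$, the density $h(k)$ of \cite{LP} equals $s/\pi$, and the quantities $J'$ and $d$ of \cite[Theorem 3.6]{LP} are $\mu u$ and $-i(\mu-\zeta)$. So \eqref{axis} is the axis potential found there. Axis values determine the potential (see the proof of Lemma \ref{kerr}), so this branch is the solution of \cite{LP}. By (b), the hypothesis $\re f>0$ made there holds on this branch and excludes the second one. Part (d) shows that $e^{2\kappa}$ is unbounded at the rim on the first branch, which corrects a statement in \cite[Remark 3.5]{LP}.
\end{remark}

\subsection{Rotating wormholes}
Introduce oblate spheroidal coordinates by
\begin{equation}\label{tau}
z=\rho_0\cosh\tau,\qquad \tau=\xi+i\eta,\qquad \mathcal S=\{\xi\in\R,\ |\eta|<\pi/2\}.
\end{equation}
The half $\xi>0$ of the strip $\mathcal S$ is mapped conformally onto $\D$. The segment $\xi=0$ corresponds to the two sides of the disk, and $\tau=0$ to the rim. We regard $(\eta,\varphi)$ as latitude and longitude on $S^2$.

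\begin{theorem}[The symmetric rotating Ellis wormholes]\label{th3}
Let $\rho_0>0$, $\theta\in(0,\pi)$, and $\Omega=\sin\theta/(2\rho_0)$. Extend the solution of Theorem \ref{th1} to $\mathcal S$ so that $X$ and $\nu$ are even and $\omega-\Omega$ is odd in $\xi$. Put $D=\sqrt{1-\theta^2/\pi^2}$. Then the metric
\begin{equation}\label{worm}
-\frac{\rho^2}{X}dt^2+X(d\varphi-\omega\,dt)^2+\rho_0^2\,e^{2\nu}|\sinh\tau|^{2\theta^2/\pi^2}(\cosh\xi)^{2D^2}(d\xi^2+d\eta^2)
\end{equation}
and the scalar field $\Phi=D\arctan(\sinh\xi)$ form a smooth solution of
\[
\operatorname{Ric}=-2\,d\Phi\otimes d\Phi,\qquad \Box\Phi=0
\]
on $\R_t\times\R_\xi\times S^2$, with two isometric asymptotically flat ends. The mass, the angular momentum, and the equatorial radius $r_e=\sqrt{X}|_{\tau=0}$ of the throat satisfy
\begin{equation}\label{wormdata}
M=\frac{\rho_0}{\pi}(1-\theta\cot\theta),\quad J=\frac{\rho_0M}{\sin\theta},\quad r_e=\frac{\rho_0}{\cos(\theta/2)},\quad \Omega r_e=\sin\frac\theta2 .
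\end{equation}
\end{theorem}

\begin{remark}[Relation to the numerical solutions]
The symmetric wormholes of \cite{KK,V26} are sought as smooth asymptotically flat solutions of \eqref{Xeq} on $\R\times S^2$ with $X$ even and $\omega-\Omega$ odd in $\xi$. The restriction of such a solution to $\xi>0$ satisfies Definition \ref{def}. So for $\Omega>0$ they all belong to our family. The relation $M=2\Omega J$ was derived in \cite{KK}, and parts (b) and (c) of Theorem \ref{th2} prove numerical observations made there. We do not treat the asymmetric wormholes of \cite{CKK}.
\end{remark}

\section{Numerical example}\label{numsec}
This section is a consistency check and is not used in the proofs. Take $\rho_0=1$ and $\Omega=1/4$. The two solutions have $\theta=\pi/6$ and $\theta=5\pi/6$, and their scalar charges are
\[
D=\frac{\sqrt{35}}6=0.986013\ldots,\qquad D=\frac{\sqrt{11}}6=0.5527707\ldots
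\]
The values computed for these parameters with a spectral solver in \cite[Table II]{SN} are $0.986013$ and $0.552771$.

The next table takes two values of $r_e$ from \cite[Table III]{SN}, where again $\rho_0=1$, and determines $\theta$ from \eqref{wormdata}. The one discrepancy is within the effect of rounding $r_e$.
\begin{center}
\begin{tabular}{c|c|cccc}
$r_e$& &$\Omega$&$M$&$J$&$D$\\ \hline
1.3420&Theorem \ref{th3}&0.4969&0.2666&0.2683&0.8854\\
&\cite{SN}&0.4969&0.2666&0.2683&0.8854\\ \hline
3.2703&Theorem \ref{th3}&0.2911&1.4383&2.4702&0.5971\\
&\cite{SN}&0.2911&1.4383&2.4701&0.5971
\end{tabular}
\end{center}

\section{Solutions generated by a harmonic function}\label{harmsec}
In Sections \ref{harmsec}--\ref{bdrysec} we take $2\Omega=1$, so that $\rho_0=\sin\theta$.

Let $u,w$ be any real functions on an open subset of $\{\rho>0\}$ such that
\begin{equation}\label{conj}
\p w=-i\rho\,\p u .
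\end{equation}
The integrability condition of \eqref{conj} is $\Delta u=0$. The pair \eqref{uw} satisfies \eqref{conj}, because $\p\big((k-\zeta)/\lambda\big)=-i\rho\,\p\lambda^{-1}$ for $k=i\sin s$.

Define $\alpha,R,n,f,V,W,X$ by \eqref{alphaRn} and \eqref{sol}. Write $S=\sin\alpha$, $C=\cos\alpha$, $q=q(\alpha)$, and $b=\im f=-RS$. Put
\[
\tilde f=\tilde V+i\tilde b=\frac{1-\rho^2-2i\zeta n}{\bar f},
\]
so that $X=2n-V-\tilde V$. Since $q=n+\zeta SC$, we have
\begin{equation}\label{nquad}
n^2+2\zeta SC\,n=C^2+\rho^2S^2 .
\end{equation}
It follows that
\begin{equation}\label{alg}
V\tilde V=n^2-\rho^2,\qquad b\tilde b=1-n^2,\qquad V\tilde b-b\tilde V=-2\zeta n .
\end{equation}
The first of these identities gives $VX+W^2=\rho^2$.

\subsection{The field equations}
The potential in the next lemma is a real form of the genus one solution of \cite{MN}. We give a direct proof, which also yields the metric.

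\begin{lemma}\label{field}
On the set where $SC\neq0$, the functions $f$ and $a=W/V$ satisfy \eqref{ernst}.
\end{lemma}

\begin{proof}
Let subscripts on $F$ and $G$ denote derivatives at fixed $\alpha$. Differentiating under the integral sign and using
\begin{equation}\label{exact}
\frac{d}{d\beta}\frac{\sin\beta\cos\beta}{q(\beta)}=\frac{\cos^4\beta-\rho^2\sin^4\beta}{q(\beta)^3},
\end{equation}
we find $G_\rho=\rho F_\zeta$ and $G_\zeta+\rho F_\rho=SC/q$. Put $T=F_\rho-iF_\zeta$. Then $\p\alpha=q(\p u-T)$ and $G_\rho-iG_\zeta=i\rho T-iSC/q$. Together with \eqref{conj}, this gives
\begin{equation}\label{dR}
q\,\p\log R=(i\rho-\zeta C^2)\,\p\alpha+iSC .
\end{equation}
Differentiation of \eqref{nquad} gives
\begin{equation}\label{dn}
q\,\p n=\rho S^2+inSC-\big[(1-\rho^2)SC+\zeta n(C^2-S^2)\big]\p\alpha .
\end{equation}

Since $a=n/V-1$, the relation $\p a=i\rho V^{-2}\p b$ is equivalent to
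\[
C\,\p n=(nC-i\rho S)\,\p\log R-(nS+i\rho C)\,\p\alpha .
\]
Multiply by $q$ and insert \eqref{dR} and \eqref{dn}. The terms without $\p\alpha$ equal $\rho S^2C+inSC^2$ on both sides. On the right, the coefficient of $\p\alpha$ is
\[
i\rho C(n+\zeta SC-q)+\rho^2S-\zeta nC^3-qnS .
\]
The imaginary part vanishes. Since $qn=C^2+\rho^2S^2-\zeta nSC$, the real part equals $-C[(1-\rho^2)SC+\zeta n(C^2-S^2)]$. This proves the relation.

Its integrability condition is $\dv(V^{-2}\nabla b)=0$. Equivalently, $\im\mathcal E[f]=0$, where $\mathcal E[f]=V\Delta f-\nabla f\cdot\nabla f$. Replacing $(u,w)$ by $(-u,-w)$ replaces $f$ by $1/f$, so $\im\mathcal E[1/f]=0$ as well. But $\mathcal E[1/f]=-|f|^{-2}f^{-2}\mathcal E[f]$, and $f^2$ is not real when $SC\ne0$. Hence $\mathcal E[f]=0$.
\end{proof}

For the pair \eqref{uw} with $\theta>0$, all the functions above are analytic in $(\rho^2,\zeta)$ for $\zeta>0$, and $0<\alpha<\pi/2$ near the axis. By analyticity, \eqref{geq} and the first equation in \eqref{twist} hold in the whole quadrant $\rho,\zeta>0$.

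\subsection{A polynomial flow}
Fix $(\rho,\zeta)$ with $\rho\ge0$, and regard $\mathbf y=(f,\tilde f,n)$ as a function of two real numbers $u,w$. Let $\mathcal F_\sigma$ be the local flow of the system
\begin{equation}\label{flow}
\dot f=-\zeta V-inf,\qquad \dot{\tilde f}=\zeta\tilde V-in\tilde f,\qquad \dot n=b\tilde V-\zeta n ,
\end{equation}
and let $\mathcal R_\ell(f,\tilde f,n)=(e^{-\ell}f,e^{\ell}\tilde f,n)$.

\begin{lemma}\label{flowlemma}
For all real $u,w,u_*,w_*$,
\begin{equation}\label{transfer}
\mathbf y(u,w)=\mathcal R_{w-w_*}\mathcal F_{u-u_*}\,\mathbf y(u_*,w_*).
\end{equation}
Moreover, $\mathbf y(0,0)=(1,\,1-\rho^2-2i\zeta,\,1)$.
\end{lemma}

\begin{proof}
The dependence on $w$ and the value of $\mathbf y(0,0)$ are clear. Let a dot denote $\p/\p u$. Then $\dot\alpha=q=n+\zeta SC$ and $\dot R=-\zeta C^2R$, which gives the equation for $f$. From \eqref{nquad},
\[
\dot n=-(1-\rho^2)SC-\zeta n(C^2-S^2)=b\tilde V-\zeta n .
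\]
Finally, differentiating $\bar f\tilde f=1-\rho^2-2i\zeta n$ gives
\[
\bar f\,\big(\dot{\tilde f}+in\tilde f\big)=\zeta\big(V\tilde f-2i(b\tilde V-\zeta n)\big).
\]
By the last identity in \eqref{alg}, the right-hand side equals $\zeta\tilde V\bar f$.
\end{proof}

\section{The metric function $e^{2\nu}$}\label{kappasec}
We now show that \eqref{nusol} solves \eqref{nueq} for $\rho,\zeta>0$.

\subsection{The function $\Lambda$}
For any pair satisfying \eqref{conj}, the function $v=w+\zeta u$ is harmonic and $\p v=-i(z\,\p u+u)$. Hence the equation
\begin{equation}\label{dLambda}
\p\Lambda=\frac\rho2\big[(\p u)^2+(\p v)^2\big]=\frac\rho2\big[(1-z^2)(\p u)^2-2zu\,\p u-u^2\big]
\end{equation}
has real local solutions, just as \eqref{kappaeq} does for static metrics.

For the pair \eqref{uw}, the function \eqref{Lambda} is such a solution. Indeed, by \eqref{Pid},
\[
N:=-\frac{\rho^2}{\lambda_1\lambda_2(\lambda_1\lambda_2+P)}=\frac{1}{(k_1-k_2)^2}\Big(\frac{P}{\lambda_1\lambda_2}-1\Big).
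\]
Since $\lambda_j^2=(z-ik_j)(\bar z+ik_j)$, we have $\p\lambda_j^{-1}=-\lambda_j^{-1}(z-ik_j)^{-1}$, and differentiation gives $\p N=\rho\,\p\lambda_1^{-1}\,\p\lambda_2^{-1}$. Now \eqref{dLambda} follows from
\[
v=\frac1{\pi i}\int_{-\theta}^\theta\frac{s\,k\,ds}{\lambda},\qquad
\Lambda=-\frac1{2\pi^2}\iint s_1s_2(1+k_1k_2)N\,ds_1\,ds_2 .
\]

\subsection{Proof of expression \eqref{nusol}}
For $|\sigma|<F(\pi/2)$ define
\[
H(\sigma,\rho,\zeta)=-\rho^2\int_0^\sigma(\sigma-\sigma')\tan^2F^{-1}(\sigma')\,d\sigma' .
\]

\begin{lemma}\label{kappalemma}
For any pair satisfying \eqref{conj} and any real $\Lambda$ satisfying \eqref{dLambda}, the function $\kappa=\frac12\big(\Lambda+H(u,\rho,\zeta)\big)$ solves \eqref{kappaeq} where $0<|\alpha|<\pi/2$.
\end{lemma}

\begin{proof}
By Lemma \ref{field}, equation \eqref{kappaeq} has a real local solution $\kappa$. Use \eqref{dR} and the identity $(i\rho-\zeta C^2)^2+q^2=C^2(1-z^2)$. With $\chi=\p u-T$, they give
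\[
2\p\kappa=\frac{\rho}{2C^2}\big[(\p\log R)^2+(\p\alpha)^2\big]
=\frac\rho2\Big[(1-z^2)\chi^2-\frac{2S(\rho+i\zeta C^2)}{Cq}\chi-\frac{S^2}{q^2}\Big].
\]
Subtracting \eqref{dLambda}, we get $\p(2\kappa-\Lambda)=A\,\p u+B$. Here $A$ and $B$ are functions of $(u,\rho,\zeta)$ that do not depend on the choice of the pair, both vanish at $u=0$, and
\[
A=\rho\Big[zF(\alpha)-(1-z^2)T-\frac{S(\rho+i\zeta C^2)}{Cq}\Big].
\]
To differentiate $A$ we use \eqref{exact} and
\[
\p_\alpha T=-\frac{S^2(\rho-i\zeta C^2)}{q^3},\qquad
\p_\alpha\frac{S}{Cq}=\frac1{C^2q}+\frac{S^2\big(1-\rho^2-\zeta^2(C^2-S^2)\big)}{q^3}.
\]
The imaginary parts cancel, and what remains is $q\,\p_\alpha A=-\rho^2\tan^2\alpha$. Thus $A=H_\sigma$, and
\[
\p\big(2\kappa-\Lambda-H(u,\rho,\zeta)\big)=E(u,\rho,\zeta),\qquad E=B-(H_\rho-iH_\zeta).
\]

The function $E(\sigma,\rho,\zeta)$ is independent of the pair and vanishes at $\sigma=0$. The expression in parentheses on the left is real. Applying $\bar\p=\p_\rho+i\p_\zeta$ therefore gives
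\[
\im\big(E_\sigma\,\bar\p u+E_\rho+iE_\zeta\big)=0 .
\]
This holds for every harmonic $u$. The functions $c_0+c_1\zeta+c_2\log\rho$ have arbitrary value and gradient at a given point. Hence $E_\sigma=0$, and so $E=0$.
\end{proof}

For $\alpha=F^{-1}(\sigma)$ we have $\p_\sigma\log C=-q\tan\alpha$, and then
\[
\p_\sigma^2\log C=-\rho^2\tan^2\alpha-q^2-\zeta^2S^2C^2 .
\]
Therefore $H(u,\rho,\zeta)$ equals $\log C$ plus the integral in \eqref{nusol}. Near the axis, \eqref{nusol} is thus the formula $e^{2\nu}=e^{\Lambda+H}/V$. By Lemma \ref{kappalemma} it solves \eqref{nueq} there, and by analyticity it does so for all $\rho,\zeta>0$. Since $\Lambda=H=0$ for $\rho=0$, we have $\kappa=0$ on the axis.

\section{Solution near the rotation axis and at infinity}\label{axissec}

\subsection{The axis}
For $\rho=0$ we have $\lambda=\zeta-i\sin s$. So $w=0$, and $u$ is as in \eqref{axis}. The conditions $\tilde f=f-2i\zeta$ and $n=V$ hold for $\mathbf y(0,0)$ and are preserved by \eqref{flow}, which reduces to
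\[
\dot V=V(b-\zeta),\qquad \dot b=-V^2 .
\]
The solution with $f=1$ at $u=0$ is the function in \eqref{axis}, as one checks by differentiation. In particular $n=V=\tilde V>0$, so $W=X=0$ on the axis. This proves Theorem \ref{th2}(a). It also shows that $W/\rho^2$ and $X/\rho^2$ are analytic in $(\rho^2,\zeta)$.

\begin{lemma}\label{kerr}
For $\theta=\pi$, formulas \eqref{sol} give the extreme Kerr metric of mass $1$. With $\Sigma=(r+1)^2+c^2$, we have
\begin{equation}\label{kerrdata}
f_\pi=\frac{r-1-ic}{r+1-ic},\qquad n_\pi=1-\frac{2(r+1)c^2}{\Sigma},\qquad \tilde b_\pi=-(r+1)c\,(1+n_\pi).
\end{equation}
Consequently $\mathbf y_\pi$ extends analytically to the half-plane $\rho>0$, with $V,\tilde V,n$ even and $b,\tilde b$ odd in $\zeta$. Moreover, for $\zeta>0$ and $0<\theta\le\pi$,
\begin{equation}\label{range}
0<\alpha_\theta\le\alpha_\pi<\pi .
\end{equation}
\end{lemma}

\begin{proof}
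On the axis, the symmetry $s\mapsto\pi-s$ gives
\[
u_\pi=\int_0^\pi\frac{\sin s\,ds}{\zeta^2+\sin^2s}=\frac1\mu\log\frac{\mu+1}{\mu-1}.
\]
Then \eqref{axis} becomes $f=(\zeta-1-i)/(\zeta+1-i)$. This is the axis value of the function $f_\pi$ in \eqref{kerrdata}, which is the Ernst potential of the extreme Kerr metric \cite{MAKNP}.

If $f=\sum_jf_j(\zeta)\rho^{2j}$ solves the Ernst equation, then the coefficient of $\rho^{2j}$ in that equation expresses $4(j+1)^2(\re f_0)f_{j+1}$ through $f_0,\dots,f_j$. So the two potentials agree near the axis, and hence in the quadrant.

The function $a$ is determined by \eqref{ernst} and by $a=0$ on the axis. Therefore $g$ is the Kerr matrix, for which
\[
W=\frac{2(r+1)(1-c^2)}{\Sigma},\qquad X=(1-c^2)\big((r+1)^2+1+W\big).
\]
This determines $n_\pi=V+W$ and $\tilde V_\pi=2n_\pi-V-X$. The formula for $\tilde b_\pi$ follows from $b\tilde b=1-n^2$ and $b_\pi=-2c/\Sigma$.

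Finally, $b_\pi<0$ for $\zeta>0$, so $\sin\alpha_\pi>0$. Since $0<\alpha_\pi<\pi/2$ on the axis, we get $0<\alpha_\pi<\pi$. The monotonicity of $u$ in $\theta$ gives \eqref{range}.
\end{proof}

\subsection{Infinity}
Put $\epsilon=1/r$ and $M=(\sin\theta-\theta\cos\theta)/\pi$. Since $\lambda^{-1}=\epsilon(1-2kc\epsilon+k^2\epsilon^2)^{-1/2}$, the functions $u/\epsilon^2$ and $v=w+\zeta u$ are analytic in $(\epsilon,c)$ near $\epsilon=0$, with
\[
u=2Mc\,\epsilon^2+O(\epsilon^3),\qquad v=2M\epsilon+O(\epsilon^2).
\]
If $\beta=\epsilon^2\hat\beta$, then $q(\beta)=1+O(\epsilon^2)$ is analytic in $(\epsilon,c,\hat\beta)$. Hence $\alpha/\epsilon^2=2Mc+O(\epsilon)$ is analytic in $(\epsilon,c)$. So is
\[
\log R=-v+\zeta\int_0^\alpha\frac{\sin^2\beta\,d\beta}{q(\beta)}=-v+O(\epsilon^5).
\]
We obtain the expansions
\begin{equation}\label{infty}
V=1-\frac{2M}{r}+O(r^{-2}),\qquad b=-\frac{2Mc}{r^2}+O(r^{-3}),
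\end{equation}
which may be differentiated. Thus $f\to1$, and the mass and the angular momentum both equal $M$. After rescaling, this is \eqref{MJ}. Integrating \eqref{kappaeq} from the axis along circles gives $\kappa=O(r^{-2})$.

\section{The boundary conditions}\label{bdrysec}
Let $0<\theta<\pi$. We complete the proof that \eqref{sol} defines a regular solution.

\subsection{The equatorial plane}\label{eqsub}
Put $\theta_*=0$ if $\theta\le\pi/2$ and $\theta_*=\pi$ if $\theta>\pi/2$, and mark the quantities belonging to $\theta_*$ by a star. For $s$ between $\theta$ and $\theta_*$ we have $|\sin s|\le\rho_0$. Hence, by \eqref{uwreal}, $u-u_*$ and $w-w_*$ extend analytically across the half-line $\{\rho>\rho_0,\ \zeta=0\}$. The first is odd in $\zeta$ and the second is even.

By Lemmas \ref{flowlemma} and \ref{kerr}, $\mathbf y_*$ is analytic for $\rho>0$. The flow time $u-u_*$ vanishes on the half-line. So \eqref{transfer} extends $\mathbf y$ analytically across the half-line, including the point $z=1$ when $\theta>\pi/2$.

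The system \eqref{flow} is invariant under reversing time, changing the sign of $\zeta$, and conjugating $f$ and $\tilde f$. Therefore the extension has $V,\tilde V,n$ even and $b,\tilde b$ odd in $\zeta$. Thus the even reflection of $g$ is an analytic solution of \eqref{geq} in $\D$. By \eqref{nueq}, $\nu$ also extends as an even analytic function.

\begin{proof}[Proof of Theorem \ref{th2}(b) and (c)]
On the half-line, \eqref{transfer} gives $V=e^{w_*-w}V_*$. Here $V_*=1$ if $\theta\le\pi/2$, and $V_*=(\rho-1)/(\rho+1)$ otherwise. This proves (b) on the equatorial plane.

Since $\lambda(\pi-s)=\lambda(s)$, we have
\begin{equation}\label{half}
u_\pi=2\int_0^{\pi/2}\im\frac1\lambda\,ds,\qquad w_\pi=2\int_0^{\pi/2}\im\frac{i\sin s-\zeta}\lambda\,ds .
\end{equation}
If $\theta\le\pi/2$ and $\rho,\zeta>0$, then \eqref{range} gives $u<\frac12u_\pi<\frac12F(\pi)=F(\pi/2)$. Hence $V>0$, which completes (b).

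As $\theta\uparrow\pi$, the differences $u-u_\pi$ and $w-w_\pi$ tend to zero with all derivatives, locally uniformly in $\rho>0$. By \eqref{transfer}, $g\to g_\pi$ in the same sense. The convergence of $\nu$ follows from \eqref{nueq} and \eqref{nusol}.
\end{proof}

\subsection{The disk}\label{disksub}
We first show that $u$ and $w$ extend analytically in $(\rho^2,\zeta)$ across the open disk from above. Fix $0<\rho_1<\rho_0$. On the part $|s|\le\arcsin\rho_1$ of the integrals \eqref{uw}, use $k=i\sin s$ as the variable. Deform the segment $[-i\rho_1,i\rho_1]$ to the left half of the circle $|k|=\rho_1$. On the remaining part of the integrals we already have $|k|\ge\rho_1$. Along the new contour,
\[
\lambda=(\zeta-k)\sqrt{1+\rho^2/(\zeta-k)^2}
\]
is analytic in $(\rho^2,\zeta)$ for $\rho+|\zeta|<\rho_1$. This proves the claim, and condition (i) of Definition \ref{def} follows.

Next, note that
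\begin{equation}\label{lambdabound}
|\lambda|^2=|z+\sin s|\,|\bar z-\sin s|\ge|\rho^2-\sin^2s| .
\end{equation}
So the integrands in \eqref{uwreal} are uniformly integrable for $(\rho,\zeta)$ near any point $(\rho',0)$ with $\rho'\neq0,1$, and $u,w$ extend continuously to such points. On the disk, with $s_\rho=\arcsin\rho$, we obtain
\begin{equation}\label{diskvalues}
u=\frac2\pi\int_{s_\rho}^\theta\frac{s\,ds}{\sqrt{\sin^2s-\rho^2}},\qquad
w=\frac2\pi\int_0^\rho\frac{x\arcsin x}{\sqrt{1-x^2}}\,\frac{dx}{\sqrt{\rho^2-x^2}} .
\end{equation}
The classical formulas
\[
\frac{x\arcsin x}{\sqrt{1-x^2}}=\sum_{j\ge1}\frac{(2x)^{2j}}{2j\binom{2j}{j}},\qquad
\frac2\pi\int_0^\rho\frac{(2x)^{2j}\,dx}{\sqrt{\rho^2-x^2}}=\binom{2j}{j}\rho^{2j}
\]
give $w=-\frac12\log(1-\rho^2)$. Hence, on the disk,
\begin{equation}\label{Rdisk}
R^2=1-\rho^2,\qquad n=q,\qquad \tilde V=V .
\end{equation}

For $\Omega=1/2$, equation \eqref{corot} reads
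\[
V_\Omega=\tfrac14(2n+V+\tilde V),\qquad W_\Omega=\tfrac12(\tilde V-V).
\]
Thus $W_\Omega=0$ on the disk, and so $\p_\zeta b_\Omega=\rho^{-1}(V_\Omega\p_\rho W_\Omega-W_\Omega\p_\rho V_\Omega)=0$ there.

On the disk, the real part of \eqref{dR} is $q\,\p_\rho\log R=\rho\alpha_\zeta$. By \eqref{Rdisk} this means $\alpha_\zeta=-q/R^2$. Using \eqref{dn} and \eqref{Rdisk}, we find
\[
q\,n_\zeta=-nSC-R^2SC\,\alpha_\zeta=0,\qquad
\p_\zeta(V+\tilde V)=-2RS\alpha_\zeta-\frac{2nS}{R}=0 .
\]
Hence $\p_\zeta V_\Omega=0$. This proves (iv) on the upper side, and the lower side follows by symmetry.

\subsection{The rim}
If $\theta\ne\pi/2$, then $\rho_0<1$. So $u$ and $w$, and therefore $g$, are continuous at the rim.

Let $\theta=\pi/2$. By \eqref{half}, \eqref{lambdabound}, and the inequality $\frac\pi2-s\le\frac\pi2\cos s$, we have near $z=1$
\[
|w-\tfrac12w_\pi|\le\text{const}\cdot\int_0^1\frac{dx}{\sqrt{|\rho^2-x^2|}}=O(1).
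\]
As $z\to1$, $q(\beta)\to1$ uniformly in $\beta$. By \eqref{range}, $G(\alpha)$ and $G(\alpha_\pi)$ stay bounded. So $R$ is comparable to $|f_\pi|^{1/2}$, and hence to $|z-1|^{1/2}$. It follows that $f\to0$, $n\to1$, and $|\tilde f|=O(|z-1|/R)\to0$.

Thus (ii) holds in all cases, and \emph{for each $\theta\in(0,\pi)$, \eqref{sol} defines a regular solution.} We also record the behavior along the disk.

\begin{lemma}\label{rim}
On the upper side of the disk, as $\rho\uparrow\rho_0$,
\[
V\to\cos\theta,\qquad n\to1,\qquad X\to2(1-\cos\theta),\qquad b\sim-\frac{2\theta}{\pi\rho_0}\sqrt{\rho_0^2-\rho^2}.
\]
\end{lemma}

\begin{proof}
Let $\delta=2\theta\sqrt{\rho_0^2-\rho^2}/(\pi\rho_0|\cos\theta|)$ when $\theta\ne\pi/2$. If $\theta<\pi/2$, then \eqref{diskvalues} gives $u\sim\delta$, and so $\alpha\sim\delta$.

For $\zeta=0$ and $0<\rho<1$ we have $f_\pi<0$. By \eqref{range}, $\alpha_\pi=\pi$ there, that is, $u_\pi=F(\pi)$. If $\theta>\pi/2$, it follows that
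\[
F(\pi)-u=\frac2\pi\int_\theta^{\pi-s_\rho}\frac{s\,ds}{\sqrt{\sin^2s-\rho^2}}\sim\delta,
\]
and so $\pi-\alpha\sim\delta$.

If $\theta=\pi/2$, then \eqref{half} and \eqref{diskvalues} give $\frac2\pi s_\rho F(\pi/2)\le u\le F(\pi/2)$, and so $\alpha\to\pi/2$.

In each case the claims now follow from \eqref{Rdisk}.
\end{proof}

\section{Uniqueness}\label{uniqsec}
In this section $g$ is an arbitrary regular solution, with $\rho_0>0$ and any $\Omega\in\R$.

\subsection{The axis and infinity}
On the axis $V\cdot X/\rho^2=1$, and $V\to1$ at infinity. So $V$ and $X/\rho^2$ are positive on both half-axes, up to the center of the disk. By \eqref{twist}, $b$ is smooth across the axis and $dY=O(\rho^3)$. Thus $Y$ takes constant values $Y_\pm$ on the two half-axes, and $Y-Y_\pm=O(\rho^4)$ locally near them. We define the Komar angular momentum by
\[
J=\tfrac18(Y_+-Y_-).
\]

\begin{lemma}\label{inftylemma}
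As $r\to\infty$, we have $X/\rho^2\to1$, $\omega\to0$, and $(Y-Y_\pm)/\rho^2\to0$, uniformly in $\pm\zeta\ge0$. For the solutions \eqref{sol}, $J$ has the value in \eqref{MJ}.
\end{lemma}

\begin{proof}
Near infinity, $f$ is a harmonic map from a domain in $\R^3$ to the hyperbolic plane, and it converges to a point. Cheng's estimate \cite{C} bounds the gradient of such a map at the center of a ball by a constant times its oscillation divided by the radius. Together with the Schauder estimates, it gives $r|\nabla f|+r^2|\nabla^2f|\to0$.

In the coordinates $(r,c)$, equations \eqref{twist} give
\begin{equation}\label{polar}
a_c=-\frac{r^2b_r}{V^2},\qquad Y_c=\frac{WX_r-XW_r}{1-c^2}.
\end{equation}
Since $a=0$ for $c=\pm1$, integration from the nearer endpoint yields $a=(1-c^2)\,o(r)$ and $a_r=(1-c^2)\,o(1)$. Now $W=aV$ and $X=\rho^2/V-a^2V$. Hence $X=\rho^2(1+o(1))$, $X_r=\rho^2O(1/r)$, $\omega=o(1/r)$, and $Y_c=o(\rho^2)$. Integrating in $c$ once more proves the first statement.

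For the solutions \eqref{sol} with $2\Omega=1$, the expansions \eqref{infty} give
\[
a=(1-c^2)\big(2M/r+O(r^{-2})\big),\qquad a_r=(1-c^2)\big(-2M/r^2+O(r^{-3})\big).
\]
Then $Y_c=6M(1-c^2)+O(1/r)$, and so $Y_+-Y_-=8M$.
\end{proof}

\subsection{Positivity of $X$}

\begin{lemma}\label{disklemma}
On both sides of the disk, $X>0$, $\omega=\Omega$, and $X_\zeta=0$. Also $X>0$ at the rim.
\end{lemma}

\begin{proof}
Consider one side of the disk. The vector $(V_\Omega,W_\Omega)$ does not vanish, because $V_\Omega X+W_\Omega^2=\rho^2$ and $V_\Omega=V>0$ at the center. The condition $\p_\zeta b_\Omega=0$ says that its direction is constant. At the center $W_\Omega=0$, so $W_\Omega=0$ throughout.

Therefore $V_\Omega X=\rho^2$ for $0<\rho\le\rho_0$. So $X$ does not vanish there, and it is positive because it is positive near the center. The equation $W_\Omega=0$ now means $\omega=\Omega$. Finally, differentiating $V_\Omega X+W_\Omega^2=\rho^2$ in $\zeta$ and using $\p_\zeta V_\Omega=0$ gives $X_\zeta=0$.
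\end{proof}

\begin{lemma}\label{positive}
$X>0$ in $\D$.
\end{lemma}

\begin{proof}
We have shown that $X>0$ near the axis, the disk, the rim, and infinity. Since $\D$ is simply connected, there is a Jordan domain $\mathcal U\Subset\D$ with $X>0$ on $\D\setminus\mathcal U$. For the same reason, the two null lines of $g$ are spanned by vectors $\sin\psi_\pm\,\p_t+\cos\psi_\pm\,\p_\varphi$, where $\psi_\pm$ are smooth real functions on $\D$. The function $X$ vanishes exactly where one of $\psi_\pm$ lies in $\pi\Z$.

Where $X\neq0$, the two values of $\cot\psi_\pm$ are $\omega\pm p$, with $p=\rho/X$. Equations \eqref{Xeq} read $p\Delta p=|\nabla p|^2+|\nabla\omega|^2$ and $p\Delta\omega=2\nabla p\cdot\nabla\omega$. Therefore
\[
\Delta(\omega\pm p)=\pm p^{-1}|\nabla(\omega\pm p)|^2 .
\]
A constant rotation of the $(t,\varphi)$-plane preserves \eqref{geq} and shifts $\psi_\pm$ by a constant. Such a rotation makes $X\ne0$ at any prescribed point. So near every point of $\D$, each of $\psi_\pm$ satisfies an equation $\Delta\psi=h|\nabla\psi|^2$ with $h$ smooth, and the strong maximum and minimum principles apply.

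On the connected set $\p\mathcal U$, each of $\psi_\pm$ stays in one component of $\R\setminus\pi\Z$. It therefore stays in that component on $\mathcal U$. Hence $X$ has no zero in $\D$.
\end{proof}

\subsection{Doubling}
Pass to the coordinate $\tau$ of \eqref{tau}. Extend $X$ to $\mathcal S$ as an even function of $\xi$, and $\omega-\Omega$ as an odd function.

\begin{lemma}\label{double}
The extensions of $X$ and $\omega$ are smooth on $\mathcal S$, including at $\tau=0$. The potential $Y$ extends smoothly to $\mathcal S$ and is even in $\xi$.
\end{lemma}

\begin{proof}
With the planar operators of the $\tau$-plane, \eqref{Xeq} takes the conformally invariant form
\[
\dv_\tau(\rho\nabla_\tau\log X)=-\rho^{-1}X^2|\nabla_\tau\omega|^2,\qquad \dv_\tau(\rho^{-1}X^2\nabla_\tau\omega)=0 .
\]
Here $\rho=\rho_0\cosh\xi\cos\eta$ is smooth, positive, and even in $\xi$. So $y=(\log X,\omega)$ satisfies a system $\Delta_\tau y=Q(\tau,y,\nabla_\tau y)$, where $Q$ is a polynomial of degree two in $\nabla_\tau y$ with smooth coefficients. We use the classical theorem that a continuous $H^1_{\rm loc}$ weak solution of such a system is smooth \cite{LU,J}.

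By Lemma \ref{disklemma}, the extension of $y$ is continuous on $\mathcal S$, and it is $C^1$ and piecewise smooth away from $\tau=0$. It is therefore a weak solution, and hence smooth, on $\mathcal S\setminus\{0\}$.

On a small disk about $0$ we have $|Q|\le K(1+|\nabla_\tau y|^2)$ and $K|y-y(0)|\le\frac14$, for some constant $K$. Let $\chi$ be a cutoff function supported in the punctured disk. Testing the equation with $\chi^2(y-y(0))$ gives
\[
\int\chi^2|\nabla_\tau y|^2\le\text{const}\cdot\int\big(\chi^2+|\nabla_\tau\chi|^2\big).
\]
Since a point has zero capacity, logarithmic cutoffs now show that $y\in H^1$ near $0$ and that the equation holds weakly across $0$. Thus $y$ is smooth on $\mathcal S$.

Finally, the form $dY=-\rho^{-1}X^2{*d\omega}$ is smooth and closed on $\mathcal S$, and it is invariant under $\xi\mapsto-\xi$.
\end{proof}

\begin{prop}\label{unique}
Two regular solutions with the same $\rho_0$ and the same $J$ coincide. In particular, they have the same $\Omega$.
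\end{prop}

\begin{proof}
Normalize both twist potentials by $Y_\pm=\pm4J$, and put
\[
\delta=\frac{(X_1-X_2)^2+(Y_1-Y_2)^2}{2X_1X_2}.
\]
Then $1+\delta$ is the hyperbolic cosine of the distance between the harmonic maps $X_1+iY_1$ and $X_2+iY_2$. This function is subharmonic \cite{M,W}, because the distance function of the hyperbolic plane is convex. By Lemma \ref{double}, $\delta$ is smooth on $\mathcal S$ and even in $\xi$, and $\dv_\tau(\rho\nabla_\tau\delta)\ge0$ on all of $\mathcal S$.

Near the axis, $X_j$ is comparable to $\rho^2$ and $Y_1-Y_2=O(\rho^4)$. So $\delta$ is bounded on each rectangle $|\xi|\le\Xi$. The function $\log\big(\rho/(\rho_0\cosh\Xi)\big)$ is annihilated by $\dv_\tau\rho\nabla_\tau$, is nonpositive on the rectangle, and tends to $-\infty$ as $\eta\to\pm\pi/2$. For $\varepsilon>0$ the maximum principle therefore gives
\[
\delta+\varepsilon\log\frac{\rho}{\rho_0\cosh\Xi}\le\sup_{|\xi|=\Xi}\delta\qquad\text{for }|\xi|\le\Xi .
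\]
Let $\varepsilon\to0$ and then $\Xi\to\infty$. By Lemma \ref{inftylemma}, $\delta\equiv0$.

Thus $X_1=X_2$ and $d\omega_1=d\omega_2$. Since $\omega_j\to0$ at infinity, $\omega_1=\omega_2$. By Lemma \ref{disklemma}, the angular velocities agree.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
By Sections \ref{harmsec}--\ref{bdrysec}, each root of \eqref{sin} gives a regular solution with the stated metric, mass, and angular momentum. Lemma \ref{positive} shows that $X>0$. Different roots give different masses, because $\sin\theta-\theta\cos\theta$ increases strictly on $(0,\pi)$.

Conversely, fix $\rho_0$ and let $\theta$ vary. We obtain regular solutions with
\[
\Omega(\theta)=\frac{\sin\theta}{2\rho_0},\qquad J(\theta)=\rho_0^2\,\frac{\sin\theta-\theta\cos\theta}{\pi\sin^2\theta}.
\]
The function $J(\theta)$ is continuous, tends to $0$ as $\theta\to0$, and tends to $\infty$ as $\theta\to\pi$. So it takes every positive value. Reversing the sign of $W$ gives solutions with every negative $J$, and these have $\Omega<0$. Minkowski space is a regular solution with $\Omega=J=0$.

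By Proposition \ref{unique}, every regular solution with radius $\rho_0$ is one of these. If $\Omega>0$, it is therefore given by \eqref{sol} for some $\theta\in(0,\pi)$ with $\Omega=\Omega(\theta)$.
\end{proof}

\section{The rim and the wormhole}\label{wormsec}
We return to the solution with parameter $\theta$, in units where $2\Omega=1$. By Lemma \ref{double}, $g$ extends smoothly to $\mathcal S$. Extend $\nu$ as an even function of $\xi$.

\begin{lemma}\label{nulemma}
The function $\nu+(\theta^2/\pi^2)\log|\tau|$ is smooth on $\mathcal S$.
\end{lemma}

\begin{proof}
In the coordinate $\tau$, equation \eqref{nueq} reads
\begin{equation}\label{nutau}
\nu_\tau=\frac{\det g_\tau}{2\rho\rho_0\sinh\tau}.
\end{equation}
It is invariant under $(\xi,\varphi)\mapsto(-\xi,2\Omega t-\varphi)$, which is a symmetry of the extended $g$. So $\nu$ is smooth and solves \eqref{nutau} on $\mathcal S\setminus\{0\}$, with $\nabla_\tau\nu=O(1/|\tau|)$.

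Differentiating \eqref{nueq} and using \eqref{geq} gives the conformally invariant equation
\[
\nu_{\tau\bar\tau}=\frac{|\rho_\tau|^2}{2\rho^2}-\frac18\tr\big(g^{-1}g_\tau\,g^{-1}g_{\bar\tau}\big),
\]
whose right-hand side is smooth on $\mathcal S$. Near $0$, then, $\nu$ is the sum of a smooth function and a function which is harmonic off $0$ and has gradient $O(1/|\tau|)$. Hence $\nu-\gamma\log|\tau|$ is smooth for some constant $\gamma$. By \eqref{nutau}, $\gamma=\det g_\tau(0)/\rho_0^2$.

We compute $\gamma$ in the co-rotating frame, where $\det g_\tau=-(V_\Omega)_\tau X_\tau-(W_\Omega)_\tau^2$. The function $X$ is even in both $\xi$ and $\eta$, so $X_\tau(0)=0$. Also $W_\Omega=0$ on $\xi=0$. Hence
\[
\gamma=-\frac{L^2}{4\rho_0^2},\qquad L=\p_\xi W_\Omega(0).
\]
The functions $X$ and $V_\Omega$ are even in $\xi$. So \eqref{corot} gives $W_\xi=-V_\xi=\p_\xi W_\Omega$ on $\xi=0$, and there
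\[
b_\eta=\rho^{-1}(VW_\xi-WV_\xi)=\rho^{-1}n\,\p_\xi W_\Omega .
\]
On the disk $\sqrt{\rho_0^2-\rho^2}=\rho_0\sin\eta$. Lemma \ref{rim} therefore gives $n(0)=1$ and $b_\eta(0)=-2\theta/\pi$. Thus $L=-2\theta\rho_0/\pi$ and $\gamma=-\theta^2/\pi^2$.
\end{proof}

Since $z-\rho_0\sim\rho_0\tau^2/2$, Lemmas \ref{rim} and \ref{nulemma} prove Theorem \ref{th2}(d). This completes the proof of Theorem \ref{th2}.

\begin{proof}[Proof of Theorem \ref{th3}]
We add the scalar field by the procedure of Eri\c{s} and G\"urses \cite{EG}, which was applied to wormholes in \cite{V21,V26}. It states the following. If \eqref{metric} is a vacuum metric, $\Delta\Phi=0$, and $\p\nu_\Phi=-\rho(\p\Phi)^2$, then replacing $\nu$ by $\nu+\nu_\Phi$ gives a solution of the equations in Theorem \ref{th3}.

The function $\Phi=D\arctan(\sinh\xi)$ is harmonic. The identity $\coth\tau-\tanh\xi=\cos\eta/(\sinh\tau\cosh\xi)$ shows that we may take
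\[
\nu_\Phi=D^2\log\frac{\cosh\xi}{|\sinh\tau|}.
\]
Since $|dz|=\rho_0|\sinh\tau|\,|d\tau|$, the resulting metric is \eqref{worm}. By Lemmas \ref{positive}, \ref{double}, and \ref{nulemma}, it is smooth and Lorentzian over $\mathcal S$.

It remains to check the axis $\eta=\pm\pi/2$. Near it, $(\rho\cos\varphi,\rho\sin\varphi,\zeta)$ are smooth coordinates on $\R\times S^2$. By Sections \ref{axissec} and \ref{disksub}, the functions $X/\rho^2$, $\omega$, and $\nu$ are analytic in $(\rho^2,\zeta)$, and they continue analytically across the open disk. This continuation agrees with the reflection. Indeed, by Lemma \ref{disklemma}, the continuation of $(X,\omega)$ and its reflection are analytic solutions of \eqref{Xeq} with the same Cauchy data on the disk, and $\nu$ is then fixed by \eqref{nueq}. On the axis $\nu_\Phi=0$ and $e^{2\nu}=1/V=X/\rho^2$, so there is no conical singularity. Hence the metric is smooth everywhere. The field equations hold for $\xi\ne0$ off the axis, and so everywhere by continuity.

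The end $\xi\to+\infty$ is asymptotically flat by \eqref{infty} and \eqref{polar}, since $\kappa$ and $\nu_\Phi$ are $O(r^{-2})$. The map $(\xi,\varphi)\mapsto(-\xi,2\Omega t-\varphi)$ is an isometry which exchanges the two ends. Finally, \eqref{wormdata} follows by rescaling from \eqref{MJ} and from $X(0)=4\sin^2(\theta/2)$.
\end{proof}

\end{document}
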